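\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}

\begin{document}

\title{Exact Berry Phase and Level Crossing in the Noncommutative Gravitational Quantum Well}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Berry phase of the noncommutative gravitational quantum well for every Seiberg-Witten map, without expanding in the noncommutative parameters $\theta$ and $\eta$. In the planar model, at fixed conserved momentum, the phase vanishes for all maps. In three dimensions it does not. Although each level is infinitely degenerate, its holonomy along a closed path of the gravitational field is a scalar, which we express in closed form through derivatives of the energy. It depends on $\theta$, while the spectrum does not, and it has a nonzero limit as $\eta\to0$. The three-dimensional model also has level crossings. We prove that these include isolated Berry monopoles of every positive integer charge.
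\end{abstract}

\maketitle

\section{Introduction}

Quantum mechanics on a noncommutative phase space rests on a deformation of the Heisenberg algebra. In three dimensions it reads
\begin{equation}\label{alg}
[q_i,q_j]=i\epsilon_{ijk}\theta_k~,\qquad [q_i,p_j]=i\hbar\delta_{ij}~,\qquad [p_i,p_j]=i\epsilon_{ijk}\eta_k~,
\end{equation}
with constant vectors $\bth$ and $\bet$. Here $\hbar$ stands for the constant in the mixed commutator, so an effective Planck constant is allowed. We assume that
\begin{equation}
\kappa\equiv1-\bth\cdot\bet/\hbar^2\neq0~,
\end{equation}
which says that the matrix of commutators is invertible. The $q_i$ and $p_i$ can then be written, in many ways, as real linear combinations of three canonical pairs. Any such choice is called a Seiberg-Witten (SW) map \cite{SW,BBDP}.

A standard test of this algebra is the gravitational quantum well (GQW), a particle above a mirror in a uniform gravitational field, whose lowest states have been observed with neutrons \cite{Nes}. Its noncommutative extension (NCGQW) was studied in a vertical plane in Refs.~\cite{Bert,Ban}. Bastos and Bertolami \cite{BB} examined the Berry phase \cite{Berry} of the planar model for two SW maps. They found that it vanishes on closed paths, and concluded that these maps produce neither degeneracies nor level crossing. Nonzero geometric phases have since been obtained for planar noncommutative oscillators with time-dependent coefficients \cite{Biswas,Medjber,Dutta}. Those Hamiltonians are quadratic and have no mirror.

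Since $\bet$ acts as a magnetic field, some commutative systems are also close to ours. Chee \cite{Chee} obtained a non-Abelian Berry phase for a charge when a magnetic field and a confining potential along that field rotate together. Here the field is fixed and the mirror tilts relative to it. The coupling of vertical levels to Landau levels by a tilted field is known in semiconductors \cite{Sch} and for electrons on helium \cite{Yun}. We know of no earlier computation of the holonomy of the three-dimensional NCGQW, or of the charges of its level crossings.

In what follows we extend the planar result of Ref.~\cite{BB} to all SW maps, and then solve the three-dimensional problem. We show that the holonomy of a level is the scalar given by Eqs.~(\ref{hol}) and (\ref{main}). For the ground state it takes every value on the unit circle as the path varies, whatever $\bth$ and $\bet\neq0$ are. Its limit for small $\eta$ is Eq.~(\ref{weak}). Finally, we show that crossings between levels that differ by $N$ Landau quanta are monopoles of charge $N$, with exceptions of density zero in the sense specified in Section IV.

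\section{The Gravitational Quantum Well}

Let $\bn$ be the upward unit vector, $g>0$ the acceleration and $d$ the position of the mirror. The Hamiltonian is
\begin{equation}\label{H}
H={{\bf p}^2\over2m}+mgx~,\qquad x\equiv\bn\cdot{\bf q}-d\geq0~.
\end{equation}
More precisely, $H$ is defined by the form $\sum_i\|p_i\Psi\|^2/2m+mg\|x^{1/2}\Psi\|^2$, on those $\Psi$ in the spectral subspace $x\geq0$ for which it is finite. This imposes a Dirichlet condition on the noncommutative height, and makes no reference to a SW map. The external parameters are $(g,\bn,d)$; the algebra is fixed.

By the Stone-von Neumann theorem, the representations given by two SW maps are related by a unitary operator. It does not depend on $(g,\bn,d)$, so it intertwines all the Hamiltonians (\ref{H}) and their spectral projections at once (cf.\ Ref.~\cite{BBDP}). It is therefore enough to compute with one convenient map. We set $\hbar=2m=1$ and $f=mg$, and restore units in the main formulas.

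Consider first the planar model, with $[q_1,q_2]=i\theta$, $[p_1,p_2]=i\eta$ and $x=q_1-d$. The operator $K=p_2+\eta q_1$ commutes with $q_1$ and $p_1$, and $(q_2-\theta p_1)/\kappa$ is conjugate to it and also commutes with them. Thus $K$ is conserved, and at fixed $K$ the Hamiltonian is
\begin{equation}\label{planar}
h_K=-\partial_{q_1}^2+(K-\eta q_1)^2+f(q_1-d)~,\qquad q_1>d~.
\end{equation}
This is a Sturm-Liouville operator with discrete and simple spectrum. The absence of $\theta$, found at leading order in Ref.~\cite{Bert}, is exact.

We turn to three dimensions. Choose the axes so that $\bet=\eta\,{\bf e}_3$ with $\eta>0$, and write
\begin{equation}
\bn=(S\cos\varphi,\,S\sin\varphi,\,c)~,\qquad S=\sin\alpha~,\qquad c=\cos\alpha~.
\end{equation}
The planar model corresponds to $c=0$, and we now suppose $c\neq0$. The substitution $({\bf q},{\bf p})\to(-{\bf q},-{\bf p})$ preserves the algebra and reverses $\bn$, so we may take $0\leq\alpha<\pi/2$. With the notation $a\wedge b=a_1b_2-a_2b_1$, define
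\begin{equation}
K_1=p_1-\eta q_2~,\qquad K_2=p_2+\eta q_1~,\qquad Z=q_3-\theta\wedge K/\kappa~.
\end{equation}
From Eq.~(\ref{alg}), the only nonzero commutators among $p_1,p_2,p_3,Z,K_1,K_2$ are
\begin{equation}
[p_1,p_2]=i\eta~,\qquad[Z,p_3]=i~,\qquad[K_1,K_2]=-i\eta\kappa~.
\end{equation}
We represent the first two pairs on $L^2(\mathbb{R}^2,dZ\,ds)$ by $p_1=i\partial_s$, $p_2=\eta s$ and $p_3=-i\partial_Z$. The third pair acts on a factor ${\cal K}=L^2(\mathbb{R})$.

Let $t=\tan\alpha\,(\cos\varphi,\sin\varphi)$ and $w=t+(\eta/\kappa)(\theta_1,\theta_2)$. Solving for ${\bf q}$ gives
\begin{equation}
x=c\,\big(Z-t\wedge p/\eta+Y\big)~,\qquad Y\equiv w\wedge K/\eta-d/c~.
\end{equation}
Let $\cN=(p_1^2+p_2^2)/2\eta-1/2$, which has spectrum $0,1,2,\dots$, and let
\begin{equation}
W=e^{ip_3Y}e^{i\varphi\cN}~.
\end{equation}
The first factor shifts $Z$ by $Y$. The second turns $p_2$ into $p_2\cos\varphi-p_1\sin\varphi$. Both commute with ${\bf p}^2$. Hence $x=W(cZ-Ss)W^\dagger$ and
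\begin{equation}\label{red}
H=W\,(h\otimes1)\,W^\dagger~,\qquad h=-\partial_Z^2-\partial_s^2+\eta^2s^2+f(cZ-Ss)~,
\end{equation}
with a Dirichlet condition on the half-plane $cZ-Ss>0$. Without gravity and with a Neumann condition, this is the operator of Lu and Pan \cite{LP}. In the coordinates $x=cZ-Ss$ and $s$, with the constant Jacobian absorbed in the normalization,
\begin{equation}\label{hxs}
h=-\partial_x^2-\partial_s^2+2S\,\partial_x\partial_s+\eta^2s^2+fx~,\qquad x>0~.
\end{equation}

We shall use some standard properties of $h$ \cite{Kato,Agmon}. It is a real elliptic operator with a confining potential. Its spectrum is therefore discrete, and its ground state is simple and positive. Its eigenfunctions are smooth up to the mirror and decrease rapidly with all their derivatives, locally uniformly in the parameters. The form of (\ref{hxs}) has a fixed domain and is analytic for $|S|<1$, $f>0$, $\eta>0$. A simple eigenvalue $E(g,\alpha,\eta)$ and its real normalized eigenfunction $\psi$ are thus locally analytic.

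Equation (\ref{red}) shows that $H$ has the same eigenvalues as $h$, and that they do not depend on $\bth$. When $E$ is simple for $h$, the eigenspace of $H$ is the range of the isometry
\begin{equation}
J:\ \chi\in{\cal K}\ \mapsto\ W(\psi\otimes\chi)~.
\end{equation}
Its infinite dimension is the usual Landau degeneracy.

\section{Berry Phase Computation}

Let $\cC$ be a closed path, given by piecewise $C^1$ functions $g,\alpha,\varphi,d$ of $u\in[0,1]$, with $\varphi$ closing modulo $2\pi$. Fix an eigenvalue of $h$ that stays simple along $\cC$, and let $P(u)=J(u)J(u)^\dagger$. The eigenfunctions, extended by zero, have a kink at the mirror and need not be differentiable in $u$. We therefore define the holonomy by successive projections \cite{SB},
\begin{equation}\label{def}
{\cal U}(\cC)=\lim P(u_M)\cdots P(u_1)P(u_0)~,\qquad0=u_0<\dots<u_M=1~.
\end{equation}
The limit is a strong one on the range of $P(0)$, as the mesh tends to zero. For smooth families this is the holonomy of Berry and of Wilczek and Zee \cite{Berry,WZ}.

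The planar case is immediate. The normalized eigenfunction of (\ref{planar}) with positive slope at the mirror is real, single-valued and locally Lipschitz in $(g,d)$ as an element of $L^2(\mathbb{R})$. Neighbouring overlaps equal $1+O(\delta^2)$, where $\delta$ is the step in $u$, so their product tends to $1$. \emph{In the planar model, at each $K$, there is no level crossing and the Berry phase vanishes on every closed path of $(g,d)$, for every SW map.}

In three dimensions, choose $\psi(u)$ real and continuous, so that $\psi(1)=\sigma\psi(0)$ with $\sigma=\pm1$. Let primes refer to $u'=u+\delta$, and write $\delta Y=Y'-Y$, and so on. Since $[Y',Y]=i(\kappa/\eta)\,w\wedge\delta w$, the Weyl relations give
\begin{equation}\label{overlap}
J'^\dagger J=\langle\psi'|e^{-iB}|\psi\rangle~,\qquad B=\cN\,\delta\varphi+p_3\,\delta Y-{\kappa\over2\eta}\,p_3^2\;w\wedge\delta w~.
\end{equation}
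This is an operator on $\cal K$, and $\cN$, $p_3$ and $\delta Y$ commute.

To expand it, fix a Schwartz function $\chi\in{\cal K}$ and put $\rho=1+\cN+p_3^2$. At given spectral values of $\cN$ and $p_3$, we have $\|B\chi\|\leq C\delta\rho$ and $\|B^2\chi\|\leq C\delta^2\rho^2$. Hence
\begin{equation}
\|(e^{-iB}-1+iB)\chi\|\leq C\min(\delta\rho,\,\delta^2\rho^2)~,\qquad\|(e^{-iB}-1)\chi\|^2\leq C\delta\rho~.
\end{equation}
The map $u\mapsto\psi(u)$ is continuous in the norm $\|\rho^{1/2}\psi\|$. Thus $\rho$ is uniformly integrable for the spectral measures of the states $\psi(u)$, and the first bound integrates to $o(\delta)$, uniformly in $u$.

The decay of the eigenfunctions also gives $\|\psi'-\psi\|=O(\delta)$ in $L^2(dZ\,ds)$. By reality, $\langle\psi'|\psi\rangle=1+O(\delta^2)$. By the second bound, $\langle\psi'-\psi|(e^{-iB}-1)|\psi\rangle\chi=O(\delta^{3/2})$. Altogether,
\begin{equation}
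J'^\dagger J\chi=e^{-i\langle B\rangle}\chi+o(\delta)~,
\end{equation}
where brackets denote expectations in $\psi$, understood as quadratic forms.

Since $\psi$ is real, $\langle p_3\rangle=0$. This removes the only term of $B$ that acts on $\cal K$, so $\langle B\rangle$ is a number. The factors $J'^\dagger J$ are contractions, so the errors in their product add up to $o(1)$. As Schwartz functions are dense and $J(1)=\sigma J(0)$, the limit (\ref{def}) exists and equals
\begin{equation}\label{hol}
{\cal U}(\cC)=\sigma\,e^{i\gamma(\cC)}~,\qquad\gamma(\cC)=\oint_\cC\cA~,\qquad\cA={\kappa\over2\eta}\langle p_3^2\rangle\,w\wedge dw-\langle\cN\rangle\,d\varphi~.
\end{equation}
One has $\sigma=1$ for the ground state. The same holds whenever the path of $(g,\alpha)$ is contractible within the set where the level is simple.

We now evaluate $\cA$. In the coordinates of Eq.~(\ref{hxs}), let
\begin{equation}
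D=\|\partial_x\psi\|^2,\quad T=\|\partial_s\psi\|^2,\quad X=\langle\partial_x\psi|\partial_s\psi\rangle,\quad V=\eta^2\|s\psi\|^2,\quad U=f\langle x\rangle~.
\end{equation}
Then $\langle p_3^2\rangle=c^2D$, $\langle p_1^2\rangle=T-2SX+S^2D$ and $\langle p_2^2\rangle=V$. Moreover,
\begin{equation}
\kappa\,w\wedge dw=\tan^2\!\alpha\,d\varphi-{\eta\over c^2}\,\bth\cdot(\bn\times d\bn)~,
\end{equation}
and therefore
\begin{equation}\label{A}
\cA=\Lambda\,d\varphi-{D\over2}\,\bth\cdot(\bn\times d\bn)~,\qquad\Lambda={S^2D\over2\eta}-\langle\cN\rangle~.
\end{equation}
The energy is stationary under dilations of $x$ and of $s$, both of which preserve the boundary condition. This and the Hellmann-Feynman theorem give
\begin{equation}\label{vir}
D=SX+{U\over2},\quad T=SX+V,\quad\partial_SE=-2X,\quad\eta\,\partial_\eta E=2V,\quad f\,\partial_fE=U~.
\end{equation}
It follows that
\begin{equation}\label{Lam}
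2\eta\Lambda=\eta+SX-2V=\eta+T-3V~,\qquad2D=f\,\partial_fE-S\,\partial_SE~.
\end{equation}
Restoring units, we reach our main formula. \emph{For every SW map, and every level that is simple for $h$ along $\cC$, the holonomy is the scalar (\ref{hol}), with}
\begin{equation}\label{main}
\boxed{\;\cA=\left[{1\over2}-{m\over\eta}\left(\eta{\partial E\over\partial\eta}+{\tan\alpha\over2}{\partial E\over\partial\alpha}\right)\right]d\varphi-{m\over2\hbar^2}\left(g{\partial E\over\partial g}-\tan\alpha{\partial E\over\partial\alpha}\right)\bth\cdot(\bn\times d\bn)\;}
\end{equation}
Since $E$ does not depend on $\bth$, the phase is exactly affine in $\bth$.

Let us show that it is nontrivial. Take the ground state, and let $\bn$ precess once about $\bet$ at fixed $g$ and $\alpha$. By Eq.~(\ref{A}),
\begin{equation}\label{prec}
\gamma(\alpha)=2\pi\Lambda-\pi\theta_3S^2D={\pi\kappa\over\eta}S^2D-2\pi\langle\cN\rangle~.
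\end{equation}
This is analytic on $[0,\pi/2)$ and vanishes at $\alpha=0$. As $S\to1$, a fixed trial function shows that $E$ stays bounded. So do $\langle\cN\rangle$, $\langle p_1^2\rangle$, $V$ and $U$.

We claim that $D\to\infty$. Otherwise $D$, and hence $T$, would be bounded along a sequence $S\to1$. By compactness, a subsequence of the $\psi$ would converge in $L^2$ to a normalized weak eigenfunction of (\ref{hxs}) with $S=1$. In the variables $x$ and $K=\eta(s+x)$, that operator is the planar Hamiltonian (\ref{planar}) with $d=0$. The eigenvalues of $h_K$ are analytic in $K$ and diverge as $K\to-\infty$, so they take a given value only for countably many $K$. No such eigenfunction can then exist. This proves the claim, and since $\kappa\neq0$ we get $|\gamma(\alpha)|\to\infty$.

The sign can also be found. With $b=\partial_s+\eta s$, the function $b\psi$ obeys the boundary condition, and
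\begin{equation}\label{comm}
(h-E)\,b\psi=-2\eta\,b\psi+2S\eta\,\partial_x\psi~.
\end{equation}
We have $\|b\psi\|^2=T+V-\eta$ and $\langle b\psi|\partial_x\psi\rangle=X$. Using Eq.~(\ref{vir}), this gives $\langle b\psi|(h-E)b\psi\rangle=2\eta(\eta-2V)$. Equation (\ref{Lam}) becomes
\begin{equation}
2\eta\Lambda=\|b\psi\|^2+\eta^{-1}\langle b\psi|(h-E)\,b\psi\rangle~.
\end{equation}
For the ground state both terms are nonnegative. If $b\psi=0$, then Eq.~(\ref{comm}) forces $S=0$. Hence $\Lambda>0$ for $\alpha>0$.

We conclude that \emph{for all $g>0$, $\eta>0$ and $\bth$ with $\kappa\neq0$, the ground-state factor $e^{i\gamma(\alpha)}$ takes every value on the unit circle, and equals $1$ only on a discrete subset of $[0,\pi/2)$. If $\bth\cdot\bet\leq0$, then $\gamma(\alpha)>0$ for all $\alpha>0$.}

Finally, we consider small $\eta$. Let $\phi_1$ and $E_1$ be the ground state and energy of the commutative well $-\partial_x^2+fx$. In the variables $x$ and $v=\sqrt\eta\,(s+Sx)$, the form of $h$ is
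\begin{equation}\label{form}
\Big[\|\partial_x\psi\|^2+f\langle x\rangle\Big]+\eta\Big[c^2\|\partial_v\psi\|^2+\|(v-\sqrt\eta\,Sx)\psi\|^2\Big]~.
\end{equation}
Number the eigenvalues of $h$ by $l=0,1,\dots$, with multiplicity. The oscillator $-c^2\partial_v^2+v^2$ has eigenvalues $c(2l+1)$. Taking $\phi_1$ times its first $l+1$ eigenfunctions as trial functions, we find that the $l$-th eigenvalue of $h$ is at most $E_1+\eta c(2l+1)+O(\eta^{3/2})$. The first bracket in (\ref{form}) is at least $E_1$. For the $l$-th eigenfunction it therefore tends to $E_1$, while the second is at most $c(2l+1)+o(1)$.

Take any sequence $\eta\to0$ along which $(g,\alpha)$ converges, with $g>0$ and $\alpha<\pi/2$ in the limit. The bounds just obtained make the eigenfunctions precompact in $L^2$. By lower semicontinuity, their limits along a subsequence are orthonormal and of the form $\phi_1(x)\zeta_l(v)$, where $\zeta_l$ has oscillator energy at most $c(2l+1)$. By induction on $l$, $\zeta_l$ is the $l$-th oscillator eigenfunction.

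Equality then holds in both bounds, so each of the four terms in (\ref{form}) converges separately. In particular, the $l$-th eigenvalue is $E_1+\eta c(2l+1)+o(\eta)$, and it is simple for small $\eta$. The virial theorems for the oscillator and for the linear potential give
\begin{equation}
T/\eta\to(l+\tfrac12)/c~,\qquad V/\eta\to(l+\tfrac12)\,c~,\qquad D\to\|\phi_1'\|^2=E_1/3~.
\end{equation}
Substituting in Eqs.~(\ref{A}) and (\ref{Lam}), \emph{for each fixed $l$, uniformly for $(g,\alpha)$ in compact sets,}
\begin{equation}\label{weak}
\lim_{\eta\to0}\cA=\left[{1\over2}-\left(l+{1\over2}\right){3\cos^2\alpha-1\over2\cos\alpha}\right]d\varphi-{mE_1\over3\hbar^2}\,\bth\cdot(\bn\times d\bn)~.
\end{equation}
The last term agrees with the familiar momentum-space connection of noncommuting coordinates \cite{Hor}. For the ground state and the precession (\ref{prec}),
\begin{equation}\label{weak0}
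\gamma\ \to\ {\pi(1-\cos\alpha)(1+3\cos\alpha)\over2\cos\alpha}-{2\pi mE_1\over3\hbar^2}\,\theta_3\sin^2\alpha~.
\end{equation}

\section{Level Crossing}

Measure energies in units of $\varepsilon=(mg^2\hbar^2/2)^{1/3}$, and rescale $x$ and $s$ by $f^{-1/3}$. Equation (\ref{hxs}) becomes
\begin{equation}\label{hnu}
\hat h=H_0+\nu\,(a^\dagger a+\tfrac12)+\lambda\,\Upsilon~,\qquad H_0=-\partial_x^2+x~,\qquad\Upsilon=\partial_x\,(a-a^\dagger)~,
\end{equation}
where $a$ is the annihilation operator for $s$, $\nu=\eta/m\varepsilon$ and $\lambda=\sqrt\nu\,S$. Let $-e_1>-e_2>\dots$ be the zeros of $\Ai$. At $\alpha=0$ the levels, labelled $(k,l)$, are $e_k+\nu(l+\frac12)$. For $k'>k$ and $N\geq1$, the levels $(k,l+N)$ and $(k',l)$ cross at
\begin{equation}\label{res}
\nu=(e_{k'}-e_k)/N~.
\end{equation}
This fixes a point in the three-dimensional space of vectors $g\bn$. We call the crossing \emph{double} if no third level has the same energy there. The question is whether a tilt always lifts it.

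Suppose that the crossing is double. Let $\Pi$ project on the two states, and let $\bar\Pi=1-\Pi$. Both $\Upsilon$ and $a^\dagger a$ are bounded relative to $\hat h$ at $\lambda=0$. Near the crossing, the multiplicity of $E$ as an eigenvalue of $\hat h$ therefore equals the dimension of the kernel of the $2\times2$ Schur complement
\begin{equation}
\Pi(\hat h-E)\Pi+\lambda^2\,\Pi\Upsilon\bar\Pi\,(E-\bar\Pi\hat h\bar\Pi)^{-1}\,\bar\Pi\Upsilon\Pi~.
\end{equation}
This matrix is analytic in $(E,\nu,\lambda)$, and a degeneracy requires it to vanish.

Each factor $\Upsilon$ changes $l$ by one unit, so the off-diagonal entry is divisible by $\lambda^N$. Only the term with $N$ lowering steps contributes at that order. At the crossing, its coefficient is a nonzero multiple of
\begin{equation}\label{M}
M=\int_0^\infty\Ai(x-e_{k'})\,F_{N-1}'(x)\,dx~,
\end{equation}
where
\begin{equation}\label{rec}
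F_0=\Ai(x-e_k)~,\qquad F_j=(e_k+j\nu-H_0)^{-1}F_{j-1}'\quad(1\leq j<N)~.
\end{equation}
The resolvents exist because the crossing is double. If $M\neq0$, any nearby degeneracy must have $\lambda=0$. On that axis the two levels meet only at (\ref{res}), so the crossing is isolated.

To compute $M$, put $y_j=-e_k-j\nu$ and consider
\begin{equation}
F(x,z)=e^{-z/\nu^2}\sum_{j=0}^{N-1}A_j\,z^j\,\Ai(x+y_j+z/\nu)~,\qquad A_0=1~.
\end{equation}
By Airy's equation, $(e_k+\nu z\partial_z-H_0)F=z\,\partial_xF$, with $H_0$ read as a differential expression. Since $\Ai(y_0)=0$ and $\Ai(y_j)\neq0$ for $1\leq j<N$, there is a unique choice of the $A_j$ for which $F(0,z)=O(z^N)$. The first $N$ Taylor coefficients of $F$ in $z$ are then the functions (\ref{rec}). The next one, $F_N$, satisfies $(e_{k'}-H_0)F_N=F_{N-1}'$.

Two integrations by parts in Eq.~(\ref{M}) give $M=\Ai'(-e_{k'})\,F_N(0)$. Thus $M=0$ precisely when the $A_j$ can be chosen so that $F(0,z)=O(z^{N+1})$. After rescaling $z$ by $\nu$, this is the vanishing of
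\begin{equation}\label{Delta}
\Delta=\det\left[{\Ai^{(r-j)}(y_j)\over(r-j)!}\right]_{1\leq r\leq N,\ 0\leq j\leq N-1}~,
\end{equation}
where entries with $r<j$ are zero.

The charge of an isolated crossing follows from Eq.~(\ref{A}), by the usual comparison of rotation eigenvalues on a symmetry axis \cite{Fang}. Surround the crossing by a small sphere in the space of $g\bn$, oriented outward. The function $\psi$ can be chosen real and smooth along a meridian, so $\cA$ is smooth away from the poles. On the axis, $\Lambda$ is minus the Landau index, and the $\bth$ term has vanishing circulation around shrinking circles. The lower of the two levels is $(k,l+N)$ at the pole with larger $g$, and $(k',l)$ at the other pole. By Stokes' theorem,
\begin{equation}\label{flux}
{1\over2\pi}\int d\cA=(l+N)-l=N
\end{equation}
for the lower level, and $-N$ for the upper one. Hence \emph{a double crossing with $\Delta\neq0$ is an isolated Berry monopole of charge $N$, for every $\bth$ and every SW map.}

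For example, the crossing of $(1,1)$ with any $(k',0)$, $k'\geq2$, is double and has $\Delta=\Ai'(-e_1)\neq0$. The crossing of $(1,2)$ with $(2,0)$ is also double, and has $\Delta=\Ai'(-e_1)\,\Ai'(-(e_1+e_2)/2)$. This is nonzero, since $(e_1+e_2)/2\simeq3.213$, while the only zero of $\Ai'$ between $-e_2$ and $-e_1$ is near $-3.248$ \cite{DLMF}.

To reach every $N$, fix $k$, $l$ and $N$, and let $k'\to\infty$. Put $I=\{1,\dots,N+l\}\setminus\{N\}$. Once $\nu>e_k$, the crossing is double provided that $\Ai(y_j)\neq0$ for all $j\in I$. We use the standard asymptotics \cite{DLMF}
\begin{align}
e_{k'}&=\left[3\pi(4k'-1)/8\right]^{2/3}\left(1+O(k'^{-2})\right)~,\\
\Ai^{(r)}(y_j)&=\pi^{-1/2}|y_j|^{r/2-1/4}\left[\cos(\Phi_j-r\pi/2)+o(1)\right]~,\label{asy}
\end{align}
where $j\in I$ and $\Phi_j=\frac23|y_j|^{3/2}-\frac\pi4$. For $r\geq2$, Eq.~(\ref{asy}) follows from the cases $r=0,1$ by Airy's equation. Since $|y_j|=(j/N)e_{k'}+(1-j/N)e_k$,
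\begin{equation}\label{phases}
\Phi_j=\beta_jk'+\omega_jk'^{1/3}+\delta_j+o(1)~,\qquad\omega_j=\left({3\pi\over2}\right)^{1/3}e_k\sqrt{j\over N}\left(1-{j\over N}\right)~,
\end{equation}
with constants $\beta_j$ and $\delta_j$. No $\omega_j$ with $j\in I$ vanishes, and $\omega_j>0$ for $j<N$.

In Eq.~(\ref{Delta}), multiply row $r$ by $\nu^{-r/2}$, column $0$ by $\nu^{1/2}$, and column $j\geq1$ by $\pi^{1/2}|y_j|^{1/4}\nu^{j/2}$. Column $0$ then tends to $(\Ai'(-e_k),0,\dots,0)$. The rescaled determinant is $\Ai'(-e_k)\,Q(\Phi)+o(1)$, where
\begin{equation}
Q(\Phi)=\det\left[{j^{(r-j)/2}\over(r-j)!}\cos\left(\Phi_j-(r-j){\pi\over2}\right)\right]_{2\leq r\leq N,\ 1\leq j\leq N-1}~,
\end{equation}
and $Q=1$ for $N=1$. This is a combination of the exponentials $\exp(i\sum_{j<N}\pm\Phi_j)$. The coefficient of the one with all signs positive is $(-i/2)^{N-1}\Gamma$, where
\begin{equation}\label{Gamma}
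\Gamma=\det\left[{(\sqrt j)^{\,r-j}\over(r-j)!}\right]=\int_0^{\sqrt1}d\tau_1\int_{\tau_1}^{\sqrt2}d\tau_2\cdots\int_{\tau_{N-2}}^{\sqrt{N-1}}d\tau_{N-1}>0~.
\end{equation}
This is an instance of Steck's determinant \cite{Steck}. To verify it, replace each $\sqrt j$ by $\sqrt j-\tau$. The determinant vanishes at $\tau=1$. Its derivative is minus the minor without the first row and column, because the derivative of each later row is minus the preceding row. Induction gives Eq.~(\ref{Gamma}).

Now let $R(\Phi)=Q(\Phi)\prod_{j\in I}\cos\Phi_j$. Along the values of $k'$ for which the crossing is not double, or has $\Delta=0$, we have $R(\Phi(k'))\to0$. For any fixed $\Phi$, however, the analytic function $\tau\mapsto R(\Phi+\tau\omega)$ is not identically zero. Indeed, no cosine is constant, and the highest frequency $\sum_{j<N}\omega_j$ of $Q$ occurs in just one term, whose coefficient is nonzero by Eq.~(\ref{Gamma}).

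It remains to find the distribution of $\Phi(k')$ modulo $2\pi$. For real $\beta$ and real $\Omega\neq0$,
\begin{equation}
{1\over L}\sum_{k'\leq L}e^{i(\beta k'+\Omega k'^{1/3})}\to0\qquad(L\to\infty)~.
\end{equation}
This follows by summation by parts if $\beta\notin2\pi\mathbb{Z}$, and by comparison with an integral otherwise. For $\Omega=0$ the mean is geometric and also converges. By Eq.~(\ref{phases}), all the Fourier coefficients of the empirical distribution of $\Phi(k')$ thus converge. Its limit is a probability measure $\mu$ on the torus, and the coefficient of $\mu$ with integer index vector $\xi$ vanishes unless $\xi\cdot\omega=0$. Hence $\mu$ is invariant under $\Phi\to\Phi+\tau\omega$.

On each orbit, $R$ vanishes for only countably many $\tau$. Fubini's theorem then gives $\mu\{R=0\}=0$. For every $\epsilon>0$, the exceptional $k'$ have upper density at most $\mu\{|R|\leq\epsilon\}$, and this tends to zero with $\epsilon$.

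We have proved that \emph{for any $k\geq1$, $l\geq0$ and $N\geq1$, and all $k'>k$ outside a set of natural density zero, the crossing of $(k,l+N)$ with $(k',l)$ is an isolated Berry monopole of charge $N$.} In particular, for every $\eta>0$, each positive integer charge occurs at infinitely many values of $g$.

\section{Discussion and Conclusions}

The vanishing phase found in Ref.~\cite{BB} holds for every SW map, but it is a feature of the planar model. When $\bet$ has a vertical component, the NCGQW has a nontrivial Berry phase and true level crossings. Both are independent of the SW map, so they belong to the algebra (\ref{alg}) itself. Equation (\ref{main}) determines the Berry connection from the spectrum and $\bth$. It also shows that the phase is sensitive to position noncommutativity, which no energy level of the model detects.

A laboratory on the rotating Earth traces a closed path of $\bn$ relative to $\bet$, and Eq.~(\ref{main}) applies as long as $\bn\cdot\bet\neq0$ along it. For a neutron and $\eta=1.76\times10^{-61}\,{\rm kg^2\,m^2\,s^{-2}}$, the bound quoted in Ref.~\cite{BB}, one has $\nu\approx10^{-3}$. The low levels are then in the regime of Eq.~(\ref{weak}), where the first term is of order one. There is no conflict with the commutative theory, because the gap $\eta\cos\alpha/m$ closes as $\eta\to0$, so this limit does not commute with the adiabatic one. At the above value the Landau frequency $\eta/m\hbar$ is about $1\,{\rm s}^{-1}$. Since a day is much longer than the neutron lifetime, we make no claim that the effect is within experimental reach.

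Two questions are left open. We have computed the geometric holonomy (\ref{def}), but have not estimated the nonadiabatic corrections for a mirror moving at finite speed. We have also not decided whether the exceptional sets of Section IV are empty, which is a question about the zeros of the Airy function.

\end{document}
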